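# Arbitrarily Varying Networks: Causal Robustification and Capacity under State Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study discrete memoryless networks whose state sequence is chosen by a jammer. The topology and the message demands are arbitrary, and relays, feedback and causal side information are all allowed. Without a state constraint, we prove that the random code capacity region of every such network equals the capacity region of its compound network. Under input and state constraints, it equals the limiting region of a compound network with $K$ consecutive i.i.d. phases, except possibly at countably many levels of the state constraint. Both results also hold for a jammer that knows the messages and hears all past signals.

We then show that under a state constraint the usual cutset bound must be replaced by a minimum over increasing chains of cuts. This bound gives the exact multicast capacity of networks of arbitrarily varying links with state information or feedback at each link encoder. It is also tight for finite-field linear networks whose destinations know the state. In particular, a line of $L$ links, each of capacity $\mathsf C(\Lambda)$, has capacity $\mathsf C(L\Lambda)$. The bound also disproves a previously stated capacity formula for the Gaussian arbitrarily varying relay channel.

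# Introduction

A channel under jamming need not obey the same law at any two instants. Blackwell, Breiman and Thomasian [5] modeled this by the arbitrarily varying channel (AVC). They found that, with common randomness, an arbitrary state sequence is no worse than an i.i.d. sequence of unknown distribution. Csiszár and Narayan [7] extended this to input and state constraints. Ahlswede [1] showed when the common randomness can be eliminated, and Jahn [12] began the study of multi-user models.

The general tool for passing from i.i.d. states to arbitrary ones is Ahlswede's Robustification Technique (RT) [2], which permutes the time axis at random. A permutation destroys any code in which an input depends on an earlier observation. Pereg and Steinberg [15] met this difficulty with causal side information (SI). They resolved it for Shannon strategy codes, which ignore past states, and later for block Markov codes on the relay channel [16]. Kosut and Kliewer [14] gave conditions under which an unconstrained point-to-point AVC inside a network can be replaced by a bit pipe. Each of these arguments concerns a special class of codes or links. They leave open whether, in a general network, arbitrary variation costs more than not knowing an i.i.d. law.

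In this work we answer that question. Without a state constraint, it costs nothing in any network. With a state constraint it can cost the entire capacity, and all the damage can be done by a jammer that varies its distribution slowly.

The proof runs many copies of one code, each in its original order, on many different time scales. Running copies side by side is the stacking idea of [13, 14]. That a bounded sequence is nearly stationary at most scales is known from prediction theory, through the work of Drucker [9], Feige, Koren and Tennenholtz [10], and Qiao and Valiant [18]. Our contribution is to turn this fact into an interleaver that applies to every code, fills the time axis, preserves both constraints, and withstands a listening jammer.

Chapter 1 contains this reduction. It does not give a single-letter formula for all networks, since the model includes every network without a state. Chapter 2 gives the chain-of-cuts bound and explicit capacities for two classes of networks. Proofs are in the appendices.

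# Chapter 1. Causal Robustification for General Networks

## 1.1 Definitions and Previous Results

### 1.1.1 Notation

Alphabets are finite and logarithms are to base 2. We write $[i:j]=\{i,\dots,j\}$, and $\|P-Q\|=\frac12\sum_x|P(x)-Q(x)|$ for total variation distance. Inequalities between vectors hold in each coordinate. A scalar added to a vector is added to every coordinate.

### 1.1.2 Network Description

A network consists of a finite node set $\mathcal V$, a state alphabet $\mathcal S$, and a memoryless channel $W(y|x,s)$, where $x=(x_v)_{v\in\mathcal V}$ and $y=(y_v)_{v\in\mathcal V}$. There are finitely many messages, indexed by $a\in\mathcal A$. Each has a source node and a set of destination nodes.

Feedback and delayed SI are components of $y_v$. Causal SI is included as well. If node $v$ sees a signal $z_v$ just before transmitting, take its input to be a map $z_v\mapsto x_v$, as in [19], and append $z_v$ to its output. The map may depend on everything the node has seen, so no codes are lost.

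### 1.1.3 Coding

**Definition 1 (Random code).** A random code of length $n$ has message sets $\mathcal M_a$ and a random key $\gamma$, which takes finitely many values and is known to all nodes. At time $i$, node $v$ sends a function of $\gamma$, its own messages and $y_v^{i-1}$. At the end, it estimates its desired messages from $\gamma$, its own messages and $y_v^n$. An error occurs if any estimate is wrong. The code is deterministic if $\gamma$ is constant.

### 1.1.4 Input and State Constraints

Node $v$ has a cost $\phi_v(x_v,y_v)\in[0,1]$. The dependence on $y_v$ allows the cost of a strategy to depend on the SI.

There are $r\ge0$ state constraints, given by $l:\mathcal S\to[0,1]^r$ and $\Lambda\in[0,\infty)^r$. We assume that $l(s_0)=0$ for some state $s_0$, and write $l(q)=\sum_s q(s)l(s)$. A sequence $s^n$ is *admissible* if $\frac1n\sum_i l(s_i)\le\Lambda$.

We consider three kinds of jammer. None of them is given the key.

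1. An *oblivious* jammer selects an admissible sequence. The messages are independent and uniform.
2. A *listening* jammer selects the messages. It then chooses each $S_i$, possibly at random, knowing the messages and all of $X^{i-1},Y^{i-1},S^{i-1}$. The resulting sequence must be admissible with probability 1.
3. A *$K$-phase* jammer selects pmfs $q_1,\dots,q_K$ with $\frac1K\sum_k l(q_k)\le\Lambda$. Here $n$ is a multiple of $K$, and time is divided into $K$ equal consecutive phases. The states are independent, with law $q_k$ in phase $k$. The messages are independent and uniform.

The case $K=1$ is the compound network in the sense of [15]. A blockwise model of the third kind is used for the relay channel in [16].

### 1.1.5 Capacity under Constraints

**Definition 2.** A pair of nonnegative vectors $(R,\Omega)$ is achievable against a class of jammers if, for every $\varepsilon>0$ and all large $n$, there is a random code with $\log|\mathcal M_a|\ge n(R_a-\varepsilon)$ for all $a$ such that, against every jammer in the class,
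$$
\Pr(\text{error})\le\varepsilon,\qquad \frac1n\sum_{i=1}^n\mathbb E\,\phi_v(X_{v,i},Y_{v,i})\le\Omega_v+\varepsilon\quad(v\in\mathcal V).
$$
The sets of pairs achievable against oblivious, listening and $K$-phase jammers are denoted by $\mathbb C^{\star}(\Lambda)$, $\mathbb C^{\star\star}(\Lambda)$ and $\mathbb C_K(\Lambda)$, respectively. We put $\mathbb C_\infty(\Lambda)=\bigcap_{K\ge1}\mathbb C_K(\Lambda)$.

These sets are closed and shrink as $\Lambda$ grows. Clearly $\mathbb C^{\star\star}(\Lambda)\subseteq\mathbb C^\star(\Lambda)$.

### 1.1.6 A Single Link

For a point-to-point AVC with one state constraint and no input constraint, the random code capacity is [7]
$$
\mathsf C(\Lambda)=\min_{q:\,l(q)\le\Lambda}\ \max_{p(x)}I_q(X;Y).\tag{1}
$$
With causal SI, the same formula holds with $X$ replaced by a Shannon strategy [15]. In both cases it is also the compound capacity.

## 1.2 Results

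We begin with two lemmas. The first is a form of the multiscale argument in [9, 10, 18].

Consider the complete $b$-ary tree of depth $D$, with leaves ordered from left to right. Denote the children of a vertex $w$ by $w1,\dots,wb$. A *random selection* draws a uniform depth in $[0:D-1]$, then a uniform vertex $w$ at that depth, and then, independently for each $j\in[1:b]$, a uniform leaf $c_j$ in the subtree of $wj$. Thus $c_1<\dots<c_b$.

**Lemma 1.** Let each leaf $c$ carry a pmf $p_c$ on $\mathcal S$, and let $p_w$ be the average over the leaves in the subtree of $w$. In a random selection, every leaf is selected with probability $b^{1-D}$, we have $\mathbb E\,p_w=p_{\rm root}$, and
$$
\mathbb E\,\big\|p_{w1}\times\dots\times p_{wb}-p_w^{\times b}\big\|\le\frac b2\sqrt{|\mathcal S|/D}.
$$

The second lemma says that a jammer cannot correlate its states with items served in a secret random order.

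**Lemma 2.** Let $T$ items carry labels from a finite set, with empirical distribution $\rho$. The items are served in uniformly random order. At step $t$, a state $S_t$ is chosen knowing the past, including which items were served. The next item, with label $A_t$, then produces $Y_t\sim\Gamma(\cdot|A_t,S_t)$. Let $\hat P$ be the joint type of $(A^T,S^T,Y^T)$, and let $\hat q$ be the type of $S^T$. Then, for all $(\alpha,s,y)$,
$$
\mathbb E\,\big|\hat P(\alpha,s,y)-\rho(\alpha)\hat q(s)\Gamma(y|\alpha,s)\big|\le 2/\sqrt T .
$$

The lemmas are proved in Appendices A.1 and A.2. We can now state the main result.

**Theorem 3 (Causal robustification).** Consider any network. Let $\delta>0$, $K\ge1$ and $\eta=re^{-K\delta^2/2}$.

1. If $\eta<\frac12$ and $(R,\Omega)\in\mathbb C_K(\Lambda+\delta)$, then $\big((1-2\eta)R,\ \Omega+\eta\big)\in\mathbb C^{\star\star}(\Lambda)$.
2. $\mathbb C^\star(\Lambda+\delta)\subseteq\mathbb C_K(\Lambda)$.
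3. For every $\Lambda$,
$$
\mathbb C^\star(\Lambda+2\delta)\subseteq\mathbb C_\infty(\Lambda+\delta)\subseteq\mathbb C^{\star\star}(\Lambda)\subseteq\mathbb C^\star(\Lambda).\tag{2}
$$
At all but countably many points $\Lambda$ of any half-line $\{\Lambda_0+t:t\ge0\}$,
$$
\mathbb C^{\star\star}(\Lambda)=\mathbb C^\star(\Lambda)=\mathbb C_\infty(\Lambda).
$$

The proof is given in Appendix A.3. The loss $\eta$ depends neither on the channel nor on the code being transformed. The blocklength of the new code, however, is at least exponential in that of the original one.

**Corollary 4.** For every network without a state constraint,
$$
\mathbb C^{\star\star}=\mathbb C^\star=\mathbb C_1 .
$$
Moreover, $\mathbb C_1$ is the deterministic code capacity region of the compound network.

The proof is given in Appendix A.4. The corollary covers relay channels, two-way channels, multi-user channels with feedback or causal SI, and multi-hop networks with any number of flows. It has two further consequences.

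First, suppose that an unconstrained listening jammer also sees the *current* input. It is then an ordinary listening jammer whose state is a map $x\mapsto s$. By Corollary 4, it is no stronger than an unknown memoryless jammer $q(s|x)$.

Second, suppose there are no constraints and the jammer is oblivious. Kosut and Kliewer [14, Section V] proved that the capacity region with private randomness does not grow if each node shares a random variable with all nodes that it can reach at a positive rate. Hence, if one node can reach all the others, $\mathbb C_1$ is achievable without common randomness.

The next chapter shows that, under a state constraint, $\mathbb C_\infty$ can be much smaller than $\mathbb C_1$.

# Chapter 2. Relay Networks under State Constraints

Throughout this chapter, every coordinate of $\Lambda$ is positive.

## 2.1 Definitions and Previous Results

### 2.1.1 Chains of Cuts

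For a cut $\mathcal U\subseteq\mathcal V$ and a state distribution $q$, let
$$
\kappa(\mathcal U,q)=\max_{p(x)}I_q(X_{\mathcal U};Y_{\mathcal U^c}|X_{\mathcal U^c}),
$$
where $S\sim q$ is independent of $X$. A chain $\mathcal U_1\subseteq\dots\subseteq\mathcal U_J$ *separates* a set of messages $\mathcal A'$ if each of them has its source in $\mathcal U_1$ and some destination outside $\mathcal U_J$. Define
$$
\mathsf R_{\rm chain}(\mathcal A',\Lambda)=\inf\sum_{j=1}^J\tau_j\,\kappa(\mathcal U_j,q_j).\tag{3}
$$
The infimum is over separating chains, probability vectors $(\tau_j)$, and pmfs $q_j$ with $\sum_j\tau_j\,l(q_j)\le\Lambda$. Taking $J=1$ gives the usual cutset bound.

In a *multicast* problem there is one message, with source $o$ and destination set $\mathcal D\not\ni o$, and no input constraint. We then omit $\mathcal A'$.

### 2.1.2 Wireline Networks

A wireline network is a directed graph, possibly with cycles and parallel edges. Each edge $e$ is an AVC $W_e(y|x,s)$ with its own state, its own cost $l_e$, and its own budget $\Lambda_e$. The links act independently given their inputs and states.

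The head of $e$ receives the link's output. The tail learns, with unit delay, either the link's state or its output. A link whose encoder has causal SI about that link, as in [15], is included by taking Shannon strategies as inputs.

Let $\mathsf C_e(\cdot)$ be the function (1) for link $e$, and define
$$
\Psi_e(\tau)=\tau\,\mathsf C_e(\Lambda_e/\tau)\ \text{ for }\tau>0,\qquad \Psi_e(\tau)=0\ \text{ for }\tau\le0 .
$$
Since $\mathsf C_e$ is nonnegative, convex and nonincreasing, $\Psi_e$ is continuous, convex and nondecreasing.

### 2.1.3 Linear Networks

In a linear network, inputs and outputs are vectors over a finite field $\mathbb F$, and $Y_v=\sum_uG_{vu}(S)X_u$. The destinations also observe $S$. Let $G_{\mathcal U}(s)$ be the transfer matrix from $\mathcal U$ to $\mathcal U^c$. This class contains the arbitrarily varying versions of the wireless erasure networks of [8] and the linear deterministic networks of [4].

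Without a jammer, the multicast capacity of both classes is the minimum cut [3, 4, 8, 13]. For a given schedule of packet transmissions, it is the minimum cut of the time-expanded graph; see [11].

## 2.2 Results

Information must cross the cuts in order, so the jammer can attack them one after another. The next lemma makes this precise.

**Lemma 5.** Let the states $S_i\sim q_i$ be independent of each other, of the key and of the independent uniform messages. If $\mathcal U_1\subseteq\dots\subseteq\mathcal U_n$ separates $\mathcal A'$, then a code with error probability $P_e$ satisfies
$$
(1-P_e)\sum_{a\in\mathcal A'}\log|\mathcal M_a|\le1+\sum_{i=1}^nI(X_{\mathcal U_i,i};Y_{\mathcal U_i^c,i}|X_{\mathcal U_i^c,i}).
$$
This also holds for real alphabets.

**Theorem 6 (Chain-of-cuts bound).** In any network, every $(R,\Omega)\in\mathbb C^\star(\Lambda)$ satisfies $\sum_{a\in\mathcal A'}R_a\le\mathsf R_{\rm chain}(\mathcal A',\Lambda)$ for every set of messages $\mathcal A'$.

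Both are proved in Appendix B.1.

**Theorem 7.** The random code multicast capacity of a wireline network, against an oblivious or a listening jammer, is
$$
\mathsf F(\Lambda)=\min_{d\in\mathcal D}\ \ \min_{\substack{t\in[0,1]^{\mathcal V}\\ t_o=0,\ t_d=1}}\ \ \sum_{e=(u,v)}\Psi_e(t_v-t_u).\tag{4}
$$

The proof is given in Appendix B.2. The inner minimum is a convex program. The variable $t_v$ is the time at which node $v$ passes to the source side of the cut. The jammer spends the whole budget of a link while that link crosses the cut. When the constraints are vacuous, (4) becomes the linear program for the minimum cut.

**Theorem 8.** The random code multicast capacity of a linear network, against an oblivious or a listening jammer, is $\mathsf R_{\rm chain}(\Lambda)$. For the cuts occurring in (3),
$$
\kappa(\mathcal U,q)=\sum_sq(s)\operatorname{rank}G_{\mathcal U}(s)\,\log|\mathbb F| .
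$$

The proof is given in Appendix B.3.

## 2.3 Examples

**Example 1 (A line of links).** Consider a wireline network of $L$ identical links in series, each with its own budget $\Lambda$. The differences $t_v-t_u$ in (4) sum to 1. By convexity, the capacity is
$$
L\,\Psi(1/L)=\mathsf C(L\Lambda).
$$
The compound network has capacity $\mathsf C(\Lambda)$, by decoding at each relay.

For binary links $Y=X\oplus S$ with $l(s)=s$, the capacity is $1-h(\min\{L\Lambda,\frac12\})$, where $h$ is the binary entropy function. With $\Lambda=0.1$, one link carries more than half a bit, while five links in series carry nothing. Hence a state-constrained link is in general not equivalent to any bit pipe, and the equivalences of [13, 14] do not extend to state constraints.

**Example 2 (A Gaussian relay channel).** Consider the channel with sender frequency division,
$$
Y_1=X''+Z,\qquad Y=X'+X_1+S,\qquad Z\sim\mathcal N(0,\sigma^2).
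$$
The source sends $(X',X'')$ with power $\Omega$, the relay sends $X_1$ with power $\Omega_1$, and $\sum_iS_i^2\le n\Lambda$. Theorem 1 of [17] states that the random code capacity is the maximum over $0\le\alpha,\rho\le1$ of
$$
\tfrac12\min\Big\{\log\Big(1+\tfrac{\Omega_1+\alpha\Omega+2\rho\sqrt{\alpha\Omega\Omega_1}}{\Lambda}\Big),\ \log\Big(1+\tfrac{(1-\alpha)\Omega}{\sigma^2}\Big)+\log\Big(1+\tfrac{(1-\rho^2)\alpha\Omega}{\Lambda}\Big)\Big\}.
$$
Take $\Lambda=1$, $\Omega_1=g$ and $\sigma^2=\Omega/g$. The choice $\alpha=0$ shows that this maximum is at least $\frac12\log(1+g)$. We show that the capacity can be smaller.

Given a code, let $x\Omega$ be the mean power of $X''$ in the first half of the block. Let $yg$ be the mean power of $X_1$ in the second half. Then $x,y\in[0,2]$. Neither number depends on the jammer, since neither transmitter hears it. Apply Lemma 5 three times, with independent centered Gaussian states:

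- the cut {source} throughout, with state variance $\frac12$;
- the cut {source, relay} throughout, with variance just below 1;
- {source} with variance $0.1$ in the first half, then {source, relay} with variance $1.8$.

Each state law is admissible with probability tending to 1. For state variance $\lambda$, the term of the first cut is at most $\frac12\log(1+\mathbb EX''^2/\sigma^2)+\frac12\log(1+\mathbb EX'^2/\lambda)$. The term of the second cut is at most $\frac12\log(1+\mathbb E(X'+X_1)^2/\lambda)$.

Use Jensen's inequality in each half. For fixed $g$, the contribution of $X'$ vanishes as $\Omega\to0$, uniformly over codes. Up to vanishing terms,
$$
\begin{aligned}
4R&\le\log(1+xg)+\log(1+(2-x)g),\\
4R&\le\log(1+yg)+\log(1+(2-y)g),\\
4R&\le\log(1+xg)+\log(1+yg/1.8).
\end{aligned}
$$
Add the three inequalities. As $g\to\infty$, the product of the six arguments, divided by $g^6$, converges uniformly to
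$$
x^2(2-x)\,y^2(2-y)/1.8\le(32/27)^2/1.8<0.781 .
$$
Since $\frac1{12}\log0.781<-0.029$, the capacity is at most $\frac12\log g-0.02$ when $g$ is large and $\Omega$ is then taken small enough. The formula of [17] therefore fails under the state constraint as stated there.

# Appendix A. Causal Robustification: Proofs

## A.1 Proof of Lemma 1

Given the depth $d$, a fixed leaf is selected with probability $b^{-d}\cdot b^{-(D-d-1)}=b^{1-D}$. The average of $p_w$ over the vertices at any one depth is $p_{\rm root}$.

Let $E_d\in[0,1]$ be the average of $\|p_w\|_2^2$ over the vertices at depth $d$. Since $p_w$ is the mean of its children, the average of $\|p_{wj}-p_w\|_2^2$ over these $w$ and over $j$ equals $E_{d+1}-E_d$. These differences telescope, so
$$
\mathbb E\,\frac1b\sum_j\|p_{wj}-p_w\|_2^2\le\frac1D .
$$
The distance between the two product measures is at most
$$
\sum_j\|p_{wj}-p_w\|\le\tfrac12\sqrt{|\mathcal S|}\sum_j\|p_{wj}-p_w\|_2 .
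$$
The Cauchy–Schwarz inequality completes the proof. ∎

## A.2 Proof of Lemma 2

Let $\rho_t(\alpha)$ be the fraction of items labeled $\alpha$ among the $T-t+1$ items not served before step $t$. Given the past and $S_t$, the next item is uniform among these. Hence the variables
$$
\mathbb 1\{A_t=\alpha,S_t=s,Y_t=y\}-\rho_t(\alpha)\mathbb 1\{S_t=s\}\Gamma(y|\alpha,s)
$$
are martingale differences with variance at most $\frac14$. Their average has expected absolute value at most $1/(2\sqrt T)$.

The unserved items form a uniformly random subset, whatever the jammer does. Thus $\mathbb E|\rho_t(\alpha)-\rho(\alpha)|\le1/(2\sqrt{T-t+1})$. The average of this bound over $t$ is at most $1/\sqrt T$. Adding the two estimates proves the lemma. ∎

## A.3 Proof of Theorem 3

### Part 1

Fix $\varepsilon>0$ such that $\zeta=\eta+3\varepsilon<\frac12$. Take a code of length $B=Kb$ that satisfies Definition 2 for $(R,\Omega)$ against $K$-phase jammers with constraint $\Lambda+\delta$. We may assume $b\ge2$ and $1/B\le\varepsilon$. Call it the *inner code*.

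Let $P_0$ be the joint law of its uniform messages and its key. Given a state sequence $s^B$, let $e(s^B)$ be its error probability and $g_v(s^B)$ its expected cost per symbol at node $v$. These functions take values in $[0,1]$. Choose $D$ such that
$$
\frac{Kb}2\sqrt{|\mathcal S|/D}\le\varepsilon .\tag{5}
$$

*Schedule.* Divide time into $K$ phases and each phase into $b^D$ consecutive *cells*. Identify the cells of each phase with the leaves of a tree as in Lemma 1. Make an independent random selection in each of the $K$ trees. We call the outcome an *itinerary* $\theta$. It consists of vertices $w_1,\dots,w_K$ and cells $c_1<\dots<c_B$. Let $\pi$ be its law.

Choose $N$ such that every $N\pi(\theta)$ is an integer. We run $N$ copies of the inner code, exactly $N\pi(\theta)$ of them with itinerary $\theta$. By Lemma 1, each cell is visited by exactly $T=Nb^{1-D}$ copies. Give each cell $T$ time slots. The total length is $n'=Kb^DT=NB$.

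The permitted values of $N$ include all multiples of a fixed integer. Thus, for any large $n$, we can choose $n'\le n$ with $n-n'$ bounded. The remaining slots carry arbitrary inputs and are ignored.

*Encoding.* For each message $a$, take an outer code in $\mathcal M_a^N$ with minimum Hamming distance greater than $2\zeta N$. A ball of radius $2\zeta N$ has at most $2^N|\mathcal M_a|^{2\zeta N}$ points. The greedy construction therefore gives a rate, per slot used, of at least
$$
(1-2\zeta)(R_a-\varepsilon)-1/B .\tag{6}
$$

The new key has the following independent parts:

- a uniform dither in $\mathcal M_a$ for each message and each copy;
- an inner key for each copy;
- for each cell, a uniform ordering of the $T$ copies that visit it.

The source of message $a$ adds the dithers to its outer codeword, modulo $|\mathcal M_a|$. The $N$ resulting symbols are the inner messages. A copy with itinerary $\theta$ performs step $j$ of the inner code in its slot in cell $c_j$. In that slot, each node uses the outputs it received in the earlier slots of the same copy. Since $c_1<\dots<c_B$, the scheme is causal.

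*Decoding.* A destination applies the inner decoder to each copy, removes the dithers, and finds the nearest outer codeword. All messages are decoded correctly if at most $\zeta N$ copies are in error.

*Analysis.* Fix the outer messages and a listening jammer. The estimates below are uniform in both. Let $p_c$ be the type of the states in cell $c$. It is random and may depend on earlier signals.

The history of a copy after $j$ steps is $h_j=(h_0,s_1,y_1,\dots,s_j,y_j)$, where $h_0$ consists of its inner messages and key. The history determines the next input $x(h_j)$. Let $\nu_{\theta,j}$ be the empirical distribution of $h_j$ among the copies with itinerary $\theta$. Define the random pmf
$$
Q_{\theta,j}(h_j)=P_0(h_0)\prod_{i=1}^jp_{c_i}(s_i)\,W(y_i|x(h_{i-1}),s_i).
$$
We claim that
$$
\mathbb E\,\|\nu_{\theta,j}-Q_{\theta,j}\|=O(N^{-1/2}),\qquad j\in[0:B].\tag{7}
$$

For $j=0$, this holds because the dithers make the initial histories i.i.d. with law $P_0$. For the induction step, condition on all dithers and inner keys, and on everything that happened before cell $c_j$. Label each copy visiting this cell by its itinerary and its current history. The label set does not depend on $N$. The copies with itinerary $\theta$ make up a fixed positive fraction $\pi(\theta)b^{D-1}$ of the cell. Lemma 2 therefore gives
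$$
\mathbb E\,\big|\nu_{\theta,j}(h,s,y)-\nu_{\theta,j-1}(h)\,p_{c_j}(s)\,W(y|x(h),s)\big|=O(N^{-1/2}).
$$
For each realization, extending $\nu_{\theta,j-1}$ and $Q_{\theta,j-1}$ by the same kernel preserves their distance. This proves (7).

Whether a copy is in error is determined by $h_B$. By (7), the fraction of copies in error differs by $O(N^{-1/2})$, in expected absolute value, from
$$
\bar e=\sum_\theta\pi(\theta)\sum_{s^B}e(s^B)\prod_{j=1}^Bp_{c_j}(s_j).
$$
The same holds for the cost per slot at node $v$ and the quantity $\bar g_v$, defined with $g_v$ in place of $e$.

We now bound $\bar e$ and $\bar g_v$ for *every* admissible state sequence. Fix such a sequence, and regard only the itinerary as random. Given $w_1,\dots,w_K$, averaging over the selected leaves replaces each $p_{c_j}$ by the pmf of the corresponding child of some $w_k$. By Lemma 1 and (5), the resulting product law is within average distance $\varepsilon$ of
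$$
p_{w_1}^{\times b}\times\dots\times p_{w_K}^{\times b}.\tag{8}
$$

The vectors $l(p_{w_k})$ are independent and lie in $[0,1]^r$. The mean of their average is the average state cost over the first $n'$ slots. This is at most $n\Lambda/n'\le\Lambda+\delta/2$ for large $n$. By Hoeffding's inequality in each coordinate, (8) is the law of a $K$-phase jammer with constraint $\Lambda+\delta$, except with probability at most $re^{-K\delta^2/2}=\eta$. The guarantees of the inner code now give
$$
\bar e\le\eta+2\varepsilon,\qquad \bar g_v\le\Omega_v+\eta+2\varepsilon .
$$

By Markov's inequality, the probability that more than $\zeta N$ copies are in error tends to zero. The expected cost at node $v$ is at most $\Omega_v+\eta+3\varepsilon$ for large $n$. Together with (6), and since $\varepsilon$ is arbitrary, this proves part 1.

### Part 2

Use a code designed for oblivious jammers with constraint $\Lambda+\delta$. By Chebyshev's inequality, a $K$-phase jammer with constraint $\Lambda$ violates the larger constraint with probability at most $r/(4n\delta^2)$. Its states are independent of the messages and the key. Hence the bounds on the error probability and on the expected costs grow by at most this amount.

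### Part 3

Let $K\to\infty$ in part 1 and use closedness. This gives $\mathbb C_\infty(\Lambda+\delta)\subseteq\mathbb C^{\star\star}(\Lambda)$. Together with part 2, it proves (2).

Write $A(t)=\mathbb C_\infty(\Lambda_0+t)$. For $t>0$, all three regions at $\Lambda_0+t$ lie between
$$
\overline{\textstyle\bigcup_{t'>t}A(t')}\qquad\text{and}\qquad\textstyle\bigcap_{0\le t'<t}A(t').
$$
If these two sets differ, some open ball $O$ with rational center and radius meets the second and misses the first. Then $t=\sup\{t':A(t')\cap O\ne\emptyset\}$. There are countably many such balls, and hence countably many such $t$. ∎

## A.4 Proof of Corollary 4

The equalities follow from parts 1 and 2 of Theorem 3 with $r=0$ and $K=1$.

To remove the key on the compound network, run $N$ copies of an inner code in succession. Use outer codes, dithers and inner keys as above. For each tuple of outer messages, the type of the initial histories has expected distance $O(N^{-1/2})$ from $P_0$. Fix dithers and inner keys for which this distance, averaged over the outer messages, is $O(N^{-1/2})$.

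Given the outer messages, the copies are independent under any i.i.d. state law. The expected fraction of copies in error is at most $\varepsilon$ plus the distance above. By the inequalities of Markov and Chebyshev, the fraction exceeds $3\varepsilon$ with vanishing probability, uniformly in the state law. The expected costs are at most $\Omega+\varepsilon+O(N^{-1/2})$. ∎

# Appendix B. Relay Networks: Proofs

## B.1 Proofs of Lemma 5 and Theorem 6

Let $M$ denote the messages in $\mathcal A'$, and let $G$ consist of the key and all other messages. Put
$$
O_0=G,\qquad O_i=(G,Y^{i}_{\mathcal U_i^c}),\qquad O_i^-=(G,Y^{i-1}_{\mathcal U_i^c}).
$$
Since the cuts increase, $O_i^-$ is a function of $O_{i-1}$. Thus
$$
I(M;O_i)\le I(M;O_{i-1})+I(M;Y_{\mathcal U_i^c,i}|O_i^-).
$$
The inputs $X_{\mathcal U_i^c,i}$ are functions of $O_i^-$. Also, $(M,O_i^-)\to X_i\to Y_i$ is a Markov chain, because $S_i$ is independent of the past. Hence the last term is at most $I(X_{\mathcal U_i,i};Y_{\mathcal U_i^c,i}|X_{\mathcal U_i^c,i})$.

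We have $I(M;O_0)=0$, and $O_n$ determines an estimate of every message in $\mathcal A'$. Fano's inequality proves Lemma 5.

For Theorem 6, take a feasible choice in (3). Replace each $q_j$ by $(1-\beta)q_j+\beta\mathbb 1_{s_0}$, where $\beta>0$. Use these laws and the cuts $\mathcal U_j$ on consecutive intervals of $n\tau_j+O(1)$ slots. The state sequence is admissible with probability tending to 1, so reliable codes remain reliable under it. Apply Lemma 5, let $n\to\infty$, and then let $\beta\to0$, using the continuity of $\kappa$ in $q$. ∎

## B.2 Proof of Theorem 7

Let $c_e(q)=\max_pI_q(X;Y)$ for link $e$. This is a convex function of $q$. For $\tau\in[0,1]$, the function $\tau\mathsf C_e(\lambda/\tau)$, taken to be 0 at $\tau=0$, is jointly continuous in $\tau$ and $\lambda>0$. Hence $\mathsf F$ is continuous.

### Upper Bound

Fix $d$ and $t$ as in (4), and let $\mathcal U_i=\{v:t_v<i/n\}$. This chain separates the message. A link $e=(u,v)$ goes from $\mathcal U_i$ to $\mathcal U_i^c$ at $n\tau_e+O(1)$ times $i$, where $\tau_e=\max\{t_v-t_u,0\}$.

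Fix a small $\delta>0$. At these times, draw the state of $e$ from a pmf attaining $\mathsf C_e((\Lambda_e-\delta)/\tau_e)$. At all other times use a state of zero cost. All draws are independent, so the sequence is admissible with probability tending to 1.

Given $X_{\mathcal U_i^c,i}$, the states and outputs of links with tails in $\mathcal U_i^c$ are independent of the other inputs and outputs at time $i$. The $i$th term in Lemma 5 is therefore at most the sum of $c_e$ over the links leaving $\mathcal U_i$. Summing over $i$ and letting $\delta\to0$ gives $R\le\sum_e\Psi_e(\tau_e)$.

### Lower Bound

By (2) and continuity, it suffices to achieve every rate below $\mathsf F(\Lambda+\delta)$ against $K$-phase jammers with constraint $\Lambda+\delta$, for each $K$ and $\delta$.

Split each phase into one training block and $J$ data blocks, all of length $m$. There are $H=K(J+1)$ blocks, and $n=Hm$. Let $q_{e,j}$ be the marginal state law of link $e$ in block $j$, and let $V_{e,j}$ be the corresponding averaged channel. All probability estimates below are uniform over the jammer.

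*Link codes.* Fix $\varepsilon>0$. For each link, take a finite set of input pmfs whose best member comes within $\varepsilon$ of capacity on every channel with that link's alphabets.

In a training block, each tail cycles through the input letters and forms an estimate $\hat V$ of its channel from the states or outputs. It picks the pmf $p$ in its set that maximizes $I(p,\hat V)$. Its rate $\rho$ for the phase is the largest nonnegative multiple of $\varepsilon$ not exceeding $I(p,\hat V)-2\varepsilon$, or 0 if there is none. With probability tending to 1, all mutual informations are estimated within $\varepsilon$. In that case, in every data block,
$$
\rho\ge c_e(q_{e,j})-5\varepsilon,\qquad\text{and}\qquad\rho\le I(p,V_{e,j})-\varepsilon\ \text{ if }\rho>0.\tag{9}
$$

For every link, data block and pair $(p,\rho)$ with $\rho>0$, the key supplies $2^{\lfloor m\rho\rfloor}$ independent codewords with i.i.d. $p$ entries. The tail uses the chosen codebook to send a packet of $\lfloor m\rho\rfloor$ bits. If $\rho=0$, it sends a constant sequence.

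The head searches all the codebooks for a unique word whose empirical mutual information with the output is at least the rate of that codebook plus $\varepsilon/2$. If there is no unique such word, it records the empty packet. By (9), a transmitted codeword passes the test with probability tending to 1. By the method of types [6], any other word in a codebook of rate $\rho$ passes with probability at most $(m+1)^{|\mathcal X_e||\mathcal Y_e|}2^{-m(\rho+\varepsilon/2)}$.

The numbers of codebooks, links and blocks do not grow with $m$. Thus all packets arrive correctly with probability tending to 1, and we may analyze the network with error-free packets.

*Network code.* Let $\ell=(\ell_{e,j})$ be the table of packet lengths, with $\ell_{e,j}=0$ in training blocks. It depends only on the training, and it has a bounded number of possible values.

The *view* of a node is the list of packets it has received, together with the message if the node is $o$. The key supplies an independent uniform bit string for each triple of link, block and view. On link $e$ in block $j$, the tail sends the first $\ell_{e,j}$ bits of the string indexed by its current view. A destination outputs the unique message which, together with some possible table, produces its final view.

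*Analysis.* We use the distinguishability argument of [3, 4]. Fix the true message and table, and suppose that (9) holds. Fix also a different message and any table, and compare the two executions. Let $j_v\in[0:H]$ be the least number of blocks after which the two views of $v$ differ, with $j_v=H+1$ if they never do. Then $j_o=0$, and confusion at $d$ means $j_d=H+1$.

Fix such a pattern $(j_v)$. If $e=(u,v)$ and $j_u<j<j_v$, the two packets on $e$ in block $j$ come from independent strings and yet must agree. Given the past, this has probability at most $2^{-\ell_{e,j}}$, independently over links. Hence the pattern has probability at most $2^{-\Sigma}$, where
$$
\Sigma=\sum_{e=(u,v)}\ \sum_{j_u<j<j_v}\ell_{e,j}.
$$

Put $t_v=\min\{j_v,H\}/H$, so that $t_o=0$ and $t_d=1$. Consider a link with $\tau_e=t_v-t_u>0$ and the $H\tau_e$ blocks with $Ht_u<j\le Ht_v$. State costs are nonnegative, so the average of $q_{e,j}$ over these blocks has cost at most $(\Lambda_e+\delta)/\tau_e$. By convexity,
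$$
\sum_{Ht_u<j\le Ht_v}c_e(q_{e,j})\ge H\tau_e\,\mathsf C_e\big((\Lambda_e+\delta)/\tau_e\big).
$$
At most $K$ of these blocks are training blocks, and at most one is missing from $\Sigma$. By (9), for large $m$,
$$
\frac\Sigma n\ge\mathsf F(\Lambda+\delta)-\sum_e\Big(6\varepsilon+\frac{K+1}H\log|\mathcal X_e|\Big).
$$
The numbers of tables, patterns and destinations do not grow with $m$. A union bound over these and over the wrong messages shows that every rate below the right-hand side is achievable. Let $J\to\infty$ and $\varepsilon\to0$. ∎

## B.3 Proof of Theorem 8

For a cut occurring in (3), some node of $\mathcal U^c$ observes $S$. The mutual information defining $\kappa$ is then $H(G_{\mathcal U}(S)X_{\mathcal U}|S,X_{\mathcal U^c})$. It is maximized by independent uniform inputs, which gives the stated formula. The upper bound follows from Theorem 6.

For the lower bound, let the view of a node be its past linear outputs, together with the message if the node is $o$. The key supplies an independent uniform input for each triple of node, time and view, and each node sends the input indexed by its current view. A destination knows $s^n$ and the key. It can therefore simulate the network for every message and compare the result with its view.

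Fix an admissible $s^n$ and two messages. Let $i_v$ be the least number of steps after which the two views of $v$ differ, with $i_v=n+1$ if they never do. Fix a pattern $(i_v)$ with $i_o=0$ and $i_d=n+1$. The sets $\mathcal U_i=\{v:i_v<i\}$ form a separating chain.

Given a past consistent with the pattern, the difference between the two inputs at time $i$ is uniform on the coordinates in $\mathcal U_i$ and zero elsewhere. If $i$ is none of the $i_v$, this difference must lie in the kernel of $G_{\mathcal U_i}(s_i)$. That has probability $|\mathbb F|^{-\operatorname{rank}G_{\mathcal U_i}(s_i)}$.

Group the times that share a cut, and let $q_j$ be the type of the states in group $j$. This is a feasible choice in (3). At most $|\mathcal V|$ times were omitted, so the pattern has probability at most $2^{-n\mathsf R_{\rm chain}(\Lambda)+O(1)}$. There are at most $(n+2)^{|\mathcal V|}$ patterns. Hence every rate below $\mathsf R_{\rm chain}(\Lambda)$ is achievable against oblivious jammers.

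By (2), the rate $\mathsf R_{\rm chain}(\Lambda+2\delta)$ is then achievable against listening jammers with constraint $\Lambda$. Mixing each $q_j$ with a vanishing weight on $s_0$ shows that this rate tends to $\mathsf R_{\rm chain}(\Lambda)$ as $\delta\to0$. ∎

# Bibliography

[1] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, 1978.

[2] R. Ahlswede, "Arbitrarily varying channels with states sequence known to the sender," *IEEE Trans. Inf. Theory*, 1986.

[3] R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, 2000.

[4] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: a deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[5] D. Blackwell, L. Breiman and A. J. Thomasian, "The capacities of certain channel classes under random coding," *Ann. Math. Statist.*, 1960.

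[6] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[7] I. Csiszár and P. Narayan, "Arbitrarily varying channels with constrained inputs and states," *IEEE Trans. Inf. Theory*, 1988.

[8] A. F. Dana, R. Gowaikar, R. Palanki, B. Hassibi and M. Effros, "Capacity of wireless erasure networks," *IEEE Trans. Inf. Theory*, 2006.

[9] A. Drucker, "High-confidence predictions under adversarial uncertainty," *ACM Trans. Comput. Theory*, 2013.

[10] U. Feige, T. Koren and M. Tennenholtz, "Chasing ghosts: competing with stateful policies," *SIAM J. Comput.*, 2017.

[11] B. Haeupler, M. Kim and M. Médard, "Optimality of network coding in packet networks," arXiv:1102.3569.

[12] J.-H. Jahn, "Coding of arbitrarily varying multiuser channels," *IEEE Trans. Inf. Theory*, 1981.

[13] R. Koetter, M. Effros and M. Médard, "A theory of network equivalence, Part I: point-to-point channels," *IEEE Trans. Inf. Theory*, 2011.

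[14] O. Kosut and J. Kliewer, "Equivalence for networks with adversarial state," arXiv:1404.6701.

[15] U. Pereg and Y. Steinberg, "A study on arbitrarily varying channels with causal side information at the encoder," arXiv:1701.03342.

[16] U. Pereg and Y. Steinberg, "The arbitrarily varying relay channel," *Entropy* 21(5):516, 2019.

[17] U. Pereg and Y. Steinberg, "The arbitrarily varying Gaussian relay channel with sender frequency division," arXiv:1805.12595.

[18] M. Qiao and G. Valiant, "A theory of selective prediction," arXiv:1902.04256.

[19] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, 1958.
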